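\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\End{\operatorname{End}}
\newcommand\Bun{\operatorname{Bun}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\res{\operatorname{res}}
\newcommand\cdet{\operatorname{cdet}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frh{\mathfrak{h}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\sll{\mathfrak{sl}}
\newcommand\ml{\mathcal{L}}
\newcommand\mm{\mathcal{M}}
\newcommand\mv{\mathcal{V}}
\newcommand\mw{\mathcal{W}}
\newcommand\mb{\mathcal{B}}
\newcommand\mo{\mathcal{O}}
\newcommand\ms{\mathcal{S}}
\newcommand\mq{\mathcal{Q}}
\newcommand\hb{\widehat{\mathcal{B}}}
\newcommand\hp{\widehat{\mathcal{P}}}
\newcommand\EE{\mathbb{E}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
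\newcommand\CC{\mathbb{C}}
\newcommand\kk{\Bbbk}
\newcommand\vac{\mathbf{1}}
\newcommand\tensor{\otimes}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Strange duality, heat operators and dormant opers]{Strange duality, heat operators and dormant opers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective connected curve of genus $g\geq 1$, and $A$ a line bundle on $X$. Fix positive integers $r$ and $k$, and put $N=r+k$. For a vector bundle $\EE$ on $X$ write $\lambda(\EE)=\det R\Gamma(X,\EE)^{-1}$. When $\chi(\EE)=0$ this line has a canonical section $\theta$, which vanishes exactly when $h^0(\EE)\neq0$. We will consider two moduli problems.
\begin{enumerate}
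\item[(a)] $\mb_1$ is the stack of semistable bundles $E$ of rank $r$ with $\det E=A$, and $\mb_2$ is the stack of semistable bundles $F$ of rank $k$ with $\chi(E\tensor F)=0$. Put
$$\EE=E\tensor F,\qquad \nu=rN.$$
\item[(b)] $\mb_1$ and $\mb_2$ are the stacks of semistable bundles $E$ and $F$ of ranks $r$ and $k$ and of fixed degrees. Put
$$\EE=(E\tensor F)\oplus(\det E^{-1}\tensor\det F\tensor A),\qquad \nu=N.$$
The degrees are chosen so that both summands have $\chi=0$.
\end{enumerate}
In both cases $\lambda(\EE)$ is an exterior product $\ml\boxtimes\mm$ on $\mb_1\times\mb_2$. Hence $\theta$ defines the strange duality map
$$SD:V^*\to W,\qquad V=H^0(\mb_1,\ml),\quad W=H^0(\mb_2,\mm).$$
Case (a) with $A=\mo_X$ is the classical map, between theta functions of level $k$ on $SU_X(r)$ and of level $r$ on $U_X^*(k)=U_X(k,k(g-1))$. Case (b) is the symmetric form of Marian and Oprea. Over $\CC$ these maps are isomorphisms (\cite{b1,mo}).

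When $(X,A)$ moves in a family over $S$, the spaces $V$ and $W$ are replaced by direct images $\mv$ and $\mw$. Belkale \cite{b2} proved that the classical map is projectively flat for the Hitchin/WZW connection, over $\CC$ and for $g>2$ (and in most cases for $g=2$). Our aim is to extend his theorem to all characteristics, including those where the connection has a pole, and to prove a converse. The first step is the following.

\begin{theorem}\label{main}
Let $S$ be a noetherian scheme on which $\nu$ is invertible. For every family $(X,A)$ over $S$, the line bundles $\ml$ and $\mm$ carry canonical projective heat operators $H^E$ and $H^F$. They commute with base change, and induce integrable projective connections on $\mv$ and $\mw$ which extend Hitchin's. Suitable local representatives satisfy
$$(H^E_\tau\boxtimes1+1\boxtimes H^F_\tau)\,\theta=0$$
for all vector fields $\tau$ on $S$. In particular $SD:\mv^*\to\mw$ is projectively flat wherever $\mv$ and $\mw$ are vector bundles.
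\end{theorem}

Now let $X$ be defined over an algebraically closed field $\kk$ whose characteristic $p$ divides $N$. In case (a) assume that $p\nmid r$. The level $k\equiv-r$ is then critical, and the quantized Hitchin Hamiltonians of all degrees act on $V$. If $z$ is an \'etale coordinate on an open subset of $X$ and $\partial=d/dz$, they are the coefficients of a differential operator
$$D_E=\partial^r+\phi_1(z)\partial^{r-1}+\dots+\phi_r(z),$$
where the functions $\phi_j$ take values in a commutative subalgebra of $\End(V)$ (Section \ref{hamiltonians}). There is a similar operator $D_F$ of order $k$ for $W$. Let $D_F^\dagger=(-1)^kD_F^*$ be its monic formal adjoint. Our main result is that $SD$ intertwines the two systems.

\begin{theorem}\label{critical}
If $p\mid N$ (and $p\nmid r$ in case (a)), then
$$D_E\,D_F^\dagger\,\theta=\theta\,\partial^N$$
as differential operators with coefficients in $V\tensor W$.
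\end{theorem}

In case (a) with $p$ odd, the coefficient of $\partial^{N-2}$ is the reduction of $N$ times the equation in Theorem \ref{main} (Remark \ref{polar}). So flatness is the first of a sequence of identities. In case (b), Theorems \ref{main} and \ref{critical} together cover every characteristic.

Pairing with a joint eigenvector $\alpha\in V^*$ of eigenvalue $D$, we see that $SD(\alpha)$, if it is not zero, is a joint eigenvector of $D_F^\dagger$ with eigenvalue $D^{-1}\partial^N$. For $N=p$ we can say exactly which eigenvalues occur. An $\SL_r$-oper on $X$ is a differential operator $K_X^{(1-r)/2}\to K_X^{(1+r)/2}$ of the local form $\partial^r+q_2\partial^{r-2}+\dots+q_r$, the powers of $K_X$ being read modulo $p$. It is \emph{dormant} if it has $r$ rational solutions which are independent over $\kk(X)^p$.

\begin{theorem}\label{spectrum}
Let $r\geq2$ and $p=r+k$, in case (a) with $A=\mo_X$. For every curve $X$, the joint eigenvalues of $D_E$ on $V$ are exactly the dormant $\SL_r$-opers on $X$.
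\end{theorem}

The assignment $D\mapsto(D^{-1}\partial^p)^\dagger$ is the scalar form of Wakabayashi's duality between dormant opers of ranks $r$ and $p-r$ \cite{w2}. His duality is thus the effect of $SD$ on spectra. Dormant opers were related to Quot schemes by Joshi and Pauly \cite{jp}, and counted by a Verlinde type formula in \cite{w1}. Theorem \ref{spectrum} relates them to the Verlinde space itself.

Belkale derived his theorem from the flatness of the maps attached to conformal embeddings. He expected the analogue at higher level to be false \cite[Section 1.2]{b2}. We confirm this in a strong form, and show that his sufficient condition is necessary in every genus.

\begin{theorem}\label{converse}
Work over $\CC$, with the WZW connection, and fix $g\geq1$.
\begin{enumerate}
\item Let $\frg\subseteq\frh$ be semisimple Lie algebras, with $\frg$ contained in no proper ideal of $\frh$. Let $G\to H$ be the map of simply connected groups, and fix a positive level on each simple factor of $H$. The pull-back from $H$-theta functions to $G$-theta functions is projectively flat over the moduli stack of genus $g$ curves if and only if the embedding is conformal at that level.
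\item Let $r,k,m\geq2$, and let $\Theta$ denote the basic theta bundle on each moduli space. Neither the tensor product map
$$H^0(SU_X(rk),\Theta^m)\to H^0(SU_X(r),\Theta^{mk})\tensor H^0(SU_X(k),\Theta^{mr})$$
nor the map $H^0(SU_X(r),\Theta^{mk})^*\to H^0(U^*_X(k),\Theta^{mr})$ defined by $\theta^m$ is projectively flat over any non-isotrivial family with smooth connected base.
\end{enumerate}
\end{theorem}

For instance, (1) applied to the diagonal embedding shows that multiplication of theta functions is never projectively flat over the moduli stack.

In positive characteristic, Hitchin's connection on $\mv$ was constructed by Baier, Bolognesi, Martens and Pauly \cite{bbmp}. They treat trivial determinant, $g\geq2$, $(g,r)\neq(2,2)$ and $p\nmid2rN$, and prove integrability for $p\neq3$. Over $\CC$, Belkale's argument was adapted to pointed curves in \cite{pauly}, and a version of the duality for anti-invariant bundles is studied in \cite{prym}. For the quantized Hitchin system see \cite{bd}, and \cite{bt} in characteristic $p$.

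\subsection{Formulations of the main statements}
Theorems \ref{main} and \ref{critical} will be deduced from two propositions. Let $\mb=\mb_1\times_S\mb_2$, let $n$ be the rank of $\EE$, and let $\Lambda_n$ be the fermionic Fock space over $\ZZ$, with vacuum $\vac$ (Section \ref{fock}).

\begin{proposition}\label{one}
If $\nu$ is invertible on $S$, there are canonical heat operators $H_\tau$ on the line bundle $\lambda(\EE)$ over $\mb$, linear in $\tau$ and compatible with base change, such that
$$H_\tau\theta=0,\qquad [H_\tau,H_{\tau'}]=H_{[\tau,\tau']}.$$
Their symbol is given by \eqref{symbol}.
\end{proposition}

The coefficients of $D_E$ and $D_F$ come from the enveloping algebra of a loop algebra, so they also act on $\Lambda_n\tensor\kk$.

\begin{proposition}\label{two}
Under the hypotheses of Theorem \ref{critical}, every coefficient of $D_ED_F^\dagger-\partial^N$ kills $\vac\in\Lambda_n\tensor\kk$.
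\end{proposition}

\subsection{Proofs of the propositions}
The identity behind Proposition \ref{one} is the conformal embedding used in \cite{nt} and \cite{b2}. We apply it to the whole reductive group at once, and read it as an identity of differential operators, in the spirit of \cite{bf}. This avoids Heisenberg groups and Galois covers, and lets us control denominators.

For Proposition \ref{two} we pass from the Fock space to a Gaudin model. A theorem of Mukhin, Tarasov and Varchenko \cite{mtv} expresses the higher Hamiltonians of that model through the quadratic ones. A Knizhnik--Zamolodchikov equation shows that the quadratic Hamiltonians for $E$ and $F$ are opposite modulo $N$. We finish with a computation on Wilson's Baker function \cite{wilson}. Purbhoo \cite{purbhoo} has proved an identity of a similar shape in the group algebra of the symmetric group.

To show that every dormant oper occurs in Theorem \ref{spectrum}, we add many marked points. The opers are then parameterized by an irreducible Quot scheme, and we let the points collide.

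\subsection{Notation and assumptions}
A heat operator along $\tau$ is a differential operator $H$ of order at most two with $[H,f]=\tau(f)$ for $f\in\mo_S$ (see \cite{gj}). A projective heat operator is defined \'etale locally on $S$, up to adding functions on $S$. For projective connections we follow \cite[Appendix]{b2}.

Over any base, Deligne \cite[\S7]{deligne} gives an isomorphism
\begin{equation}\label{deligne}
\lambda(E\tensor F)\cong\lambda(E)^k\tensor\lambda(F)^r\tensor\lambda(\mo)^{-rk}\tensor\langle\det E,\det F\rangle^{-1}.
\end{equation}
This yields the decomposition $\ml\boxtimes\mm$. Indeed $\det E$ is fixed in case (a), and the two mixed terms cancel in case (b).

In case (a) we prove nothing at the primes dividing $r$. We also do not determine the multiplicities in Theorem \ref{spectrum} (see Question \ref{free}).

\section{Fock space and the determinant line}\label{fock}
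We recall a standard construction (\cite{adkp,bs}). It consists of linear algebra and formal gluing, and makes sense over any ring $R$.

A \emph{framing} of $(X,\EE)$ is a section $x$ of $X$, a formal coordinate $z$ at $x$, and a trivialization of $\EE$ on the formal disc. It gives a point
$$U=H^0(X-x,\EE)\subset R((z))^n$$
of the Sato Grassmannian. Let $\Lambda_n$ be the charge zero part of the semi-infinite exterior power of $\ZZ((z))^n$. It is free on the wedge monomials, and $\vac$ is the wedge of the standard basis of $\ZZ[[z]]^n$. Suppose that $\chi(\EE)=0$. Each $v\in\Lambda_n$ gives a Pl\"ucker coordinate $[v]=U\wedge v\in\lambda(\EE)$, obtained by wedging $v$ with $\det H^0(\EE(Mx))$ for large $M$. These sections generate $\lambda(\EE)$, and $[\vac]=\theta$.

An element $\xi$ of $\ZZ((z))\frac{d}{dz}\ltimes\gl_n((z))$ acts on $\Lambda_n$ by the Leibniz rule, regularized so that $\xi\vac$ has no component along $\vac$. It also defines a vector field on the space of framed pairs $(X,\EE)$: reglue the disc so that $U$ becomes $(1-\epsilon\xi)U$. This vector field has a unique lift $\rho(\xi)$ to a first order operator on $\lambda(\EE)$ such that
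\begin{equation}\label{plucker}
\rho(\xi)[v]=[\xi v].
\end{equation}
Write $a(i)$ for $az^i$ and also for $\rho(az^i)$. We will use three properties.
\begin{enumerate}
\item[(F1)] The map $\rho$ preserves brackets up to constants, and
$$[a(i),b(j)]=[a,b](i+j)+i\delta_{i,-j}\tr(ab).$$
\item[(F2)] If $\xi$ has no pole, the regluing changes only the framing and $\xi\vac=0$. So $\rho(\xi)$ is the natural derivative along the change of framing.
\item[(F3)] A local section involves only a finite jet of the trivialization, so it is killed by $a(i)$ for large $i$.
\end{enumerate}

Let $G_1\times G_2$ be $\SL_r\times\GL_k$ in case (a), and $\GL_r\times\GL_k$ in case (b). Denote its Lie algebra by $\frg=\frg_1\oplus\frg_2$ (until Section \ref{conformal}), and write $L^+G_i=G_i[[z]]$. If $A$ is allowed to vary, the structure group becomes $\GL_r\times\GL_k$, respectively $\GL_r\times\GL_k\times\mathbb{G}_m$, and $\EE$ is associated to an $n$-dimensional representation of it. Over $\ZZ[1/\nu]$ the larger Lie algebra is spanned by $\frg$ and the central element
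$$y=\tfrac1r(I_r,-I_k),\qquad\text{respectively}\qquad y=\bigl(\tfrac1NI_r,-\tfrac1NI_k,1\bigr).$$
This element acts by $1$ on $A$ and by $0$ on $\EE$.

Let $\hp$ be the space of framed pairs $(X,A)$, and $\hb\to\hp$ the space of framed data $(X,A,E,F)$. Locally both are limits of smooth $\ZZ$-schemes, so identities between integral operators on them may be checked over $\CC$. Regluing is compatible with $(E,F,A)\mapsto\EE$. Hence the sections $[v]$ and the operators $\rho$ are defined on $\hb$, and satisfy \eqref{plucker}.

Because $X-x$ is smooth and affine, every tangent vector to $\hp$ comes from a pair $(t,f)$ of a formal vector field and a Laurent series. Similarly the tangent space to a fibre of $\hb\to\hp$ is $\frg((z))/\frg_{\rm out}$, where $\frg_{\rm out}$ consists of the sections of the adjoint bundle on $X-x$.

\section{Hitchin's connection}\label{hitchin}
\subsection{Sugawara operators}
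Let $e_{ij}$ and $f_{ij}$ be the standard bases of $\gl_r$ and $\gl_k$. Define $C\in\frg\tensor\frg$ and $c\in\frg$, over $\ZZ[1/\nu]$, by
\begin{align*}
\text{(a)}\quad NC&=\sum e_{ij}\tensor e_{ji}-\tfrac1rI_r\tensor I_r+\sum f_{ij}\tensor f_{ji}+\tfrac1rI_k\tensor I_k, & c&=I_k;\\
\text{(b)}\quad NC&=\sum e_{ij}\tensor e_{ji}+\sum f_{ij}\tensor f_{ji}, & Nc&=(k-1)I_r+(r+1)I_k.
\end{align*}
The tensor $C=\sum u_\mu\tensor u^\mu$ is inverse to the sum of the trace form of $\EE$ and half the Killing form. The element $c$ acts as the identity on $\EE$. With $a(z)=\sum a(i)z^{-i-1}$, put
$$T(z)=\sum_mT_mz^{-m-2}=\frac12\sum_\mu:u_\mu(z)u^\mu(z):-\frac12c'(z).$$
For $t=-\sum t_mz^{m+1}\frac d{dz}$ put $T(t)=\sum t_mT_m$. By (F3) this acts on local sections of $\lambda(\EE)$ over $\hb_\QQ$. The usual Sugawara relations hold up to constants: $t\mapsto T(t)$ preserves brackets, and $[T(t),\rho(\eta)]=\rho(t\eta)$ for $\eta\in\frg((z))$.

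\begin{lemma}\label{gko}
On $\Lambda_n\tensor\QQ$ the operator $T(t)$ agrees with $t$.
\end{lemma}
\begin{proof}
Let vector fields act on Laurent series as on half-densities. This gives the standard unitary Virasoro action on $\Lambda_n\tensor\CC$, of central charge $n$. The Sugawara central charge of $\sll_r\oplus\sll_k$ is
$$\frac{k(r^2-1)+r(k^2-1)}{N}=rk-1.$$
The centre of $\frg$ contributes $1$ in case (a) and $2$ in case (b), so the total is $n$. The coset Virasoro representation is therefore unitary with central charge zero, hence trivial (see \cite{kw}). Passing from half-densities to functions adds the term $-\frac12c'(z)$.
\end{proof}

\begin{lemma}\label{integral}
The operators $T_m$ are defined over $\ZZ[1/\nu]$.
\end{lemma}
\begin{proof}
Only the factor $\frac12$ is in question, so assume that $\nu$ is odd. Write $\equiv$ for congruence modulo fields whose modes are defined over $\ZZ[1/\nu]$.

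Let $h$ be a cocharacter of the diagonal torus. The loop $h(1+\epsilon z^j)$ acts over $\ZZ[\epsilon]/\epsilon^3$, on $\hb$ by regluing and on $\Lambda_n$ by its exterior power. The coefficient of $\epsilon^2$ in this action is $\frac12(h(j)^2-h(2j))$. This operator therefore preserves integral functions, and the integral span of the $[v]$. By the Leibniz rule it preserves all integral sections. Hence $\frac12:h(z)^2:\;\equiv\frac12h'(z)$.

Let $\delta_r=\sum_{i<j}(e_{ii}-e_{jj})$, and define $\delta_k$ likewise. By (F1),
$$\tfrac12\sum_{i\neq j}:e_{ij}(z)e_{ji}(z):\;\equiv\tfrac12\delta_r'(z).$$
Also $r\sum e_{ii}\tensor e_{ii}-I_r\tensor I_r=\sum_{i<j}(e_{ii}-e_{jj})^{\tensor2}$. It follows that $\nu T(z)\equiv\frac12\beta'(z)$, where
\begin{align*}
\text{(a)}\quad\beta&=(r+1)\delta_r+r\delta_k+(r+1+rN)I_k,\\
\text{(b)}\quad\beta&=\delta_r+kI_r+\delta_k+(r+2)I_k.
\end{align*}
Modulo $2$ we have $\delta_r=(r+1)I_r$ and $\delta_k=(k+1)I_k$. In case (a), $r$ is odd and $k$ is even. In case (b), $r+k$ is odd. So in both cases $\beta$ is twice a cocharacter.
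\end{proof}

\subsection{Proof of Proposition \ref{one}}
For $\xi=(t,f)$ define an operator on $\lambda(\EE)$ over $\hb[1/\nu]$ by
$$H_\xi=\rho(t+fy)-T(t).$$
It is a heat operator along the vector field $\xi$ on $\hp$. A cotangent vector to a fibre of $\hb\to\hp$ is a one-form on $X-x$ with values in the coadjoint bundle. Up to an overall sign, the second order symbol of $H_\xi$ is the bilinear form
\begin{equation}\label{symbol}
(\varphi,\varphi')\mapsto\res_x t\,C(\varphi,\varphi').
\end{equation}
By Lemma \ref{gko} and \eqref{plucker},
\begin{equation}\label{kills}
H_\xi[v]=0\qquad\text{for all }v\in\Lambda_n.
\end{equation}

The Sugawara relations show that $[H_\xi,\rho(\eta)]$ is a constant for $\eta\in\frg((z))$. By \eqref{kills} the constant is zero. Thus $H_\xi$ commutes with the connected groups $L^+G_i$, and with every $T(t')$. It follows that $[H_\xi,H_{\xi'}]-H_{[\xi,\xi']}$ is a constant, which is again zero by \eqref{kills}.

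Suppose that the vector field $\xi$ vanishes at a complex point of $\hp$. We claim that $H_\xi$ vanishes on the fibre over that point. The field $t$ is regular on $X-x$, so \eqref{symbol} is zero by the residue theorem. Hence $H_\xi$ has order at most one on the fibre. Represent its symbol at a point by $\eta\in\frg((z))$. By \eqref{kills}, $\eta$ kills all ratios of Pl\"ucker coordinates, so $\eta U\subseteq U$. This says that $\eta$ is an endomorphism of $\EE$ on $X-x$. The adjoint bundle is a subbundle of $\End\EE$, so $\eta\in\frg_{\rm out}$. Thus $H_\xi$ has order zero, and it vanishes by \eqref{kills}.

Consequently $H_\tau$ is well defined for every vector field $\tau$ on $\hp$. It is linear in $\tau$ and preserves brackets. Since it commutes with $L^+G_1\times L^+G_2$, it acts on sections over the unframed stack $\mb$.

Next we remove the framing of $(X,A)$. Let $S$ be a smooth chart, over $\ZZ[1/\nu]$, of the stack of pairs $(X,A)$. Let $\widehat S\to S$ be the space of framings; its geometric fibres are connected. A vertical vector field $\tau'$ is represented by a pair $(t,f)$ without poles. For such a pair $T(t)$ kills invariant sections. So by (F2), $H_{\tau'}$ acts on them as the ordinary derivative along the fibres of $\widehat S\to S$. Let $s$ be a local section pulled back from $\mb$ over $S$, and $\tau$ a lift of a vector field on $S$. Then $[\tau',\tau]$ is vertical, and
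$$H_{\tau'}H_\tau s=H_\tau H_{\tau'}s+H_{[\tau',\tau]}s=0.$$
In characteristic zero this implies that $H_\tau s$ depends neither on the framing nor on the lift. The same then holds over $\ZZ[1/\nu]$, by flatness.

This independence is an equality of ordinary differential operators on the smooth moduli space of stable bundles (of sums of distinct stable bundles if $g=1$). That locus is dense in every fibre, so the independence persists after any base change. Every family is \'etale locally pulled back from a chart, and we obtain $H_\tau$ in general. Finally $H_\tau\theta=0$ is the case $v=\vac$ of \eqref{kills}. \qed

\subsection{Proof of Theorem \ref{main}}
The tensor $C$ is the sum of a tensor on $\frg_1$ and a tensor on $\frg_2$. By Lemma \ref{split},
$$H_\tau=H^E_\tau\boxtimes1+1\boxtimes H^F_\tau,$$
and the summands are unique up to opposite functions on $S$. Their uniqueness shows that they preserve brackets up to functions on $S$. They induce projective connections on $\mv$ and $\mw$. If these sheaves are vector bundles, then $\theta$ is a section of $\mv\tensor\mw$ which is flat for the product connection. This means that $SD$ is projectively flat.

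It remains to compare with the known connections. In case (a), the part of \eqref{symbol} along $\mb_1$ is $\frac1N\res t\tr(\varphi\varphi')$. This is Hitchin's symbol (compare \cite{laszlo}). In the ranges treated in \cite{hitchin} and \cite{bbmp} the connection is characterized by its symbol, so it is the one induced by $H^E$.

Now work over $\CC$, with $A=\mo_X$ and $g>2$, and pull $H^F$ back to the cover $SU_X(k)\times\operatorname{Jac}^{g-1}(X)$. The proof of Lemma \ref{split} splits it into Hitchin's operator and a heat operator on the Jacobian. The latter is projectively unique, so it is that of Welters \cite{welters}. We recover the connection on $\mw$ defined in \cite{b2}. \qed

\section{The critical primes}\label{crit}
In this section the hypotheses of Theorem \ref{critical} are in force.

\subsection{The quantized Hitchin Hamiltonians}\label{hamiltonians}
In case (a), replace $e_{ij}$ and $f_{ij}$ by their trace-free parts; this is possible because $p\nmid rk$. Adjoin to the enveloping algebra of $z^{-1}\frg[z^{-1}]$ a symbol $\partial$ with $[\partial,a(-m)]=m\,a(-m-1)$. Write $\cdet(a_{ij})=\sum_\sigma\operatorname{sgn}(\sigma)a_{\sigma(1)1}a_{\sigma(2)2}\cdots$, and put
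$$D_E=\cdet\bigl(\delta_{ij}\partial+e_{ij}(-1)\bigr)=\sum_j\phi_j\partial^{r-j},\qquad D_F=\cdet\bigl(\delta_{ij}\partial+f_{ij}(-1)\bigr).$$

We need the following facts over $\CC$ (\cite[Theorem 3.1]{cm}, \cite[Chapters 3, 4]{frenkel}). In the vacuum module at the critical level $-r\tr(ab)+\tr a\tr b$, the $\phi_j$ are invariant under $L^+\GL_r$. The invariants form a commutative subalgebra of the enveloping algebra, stable under $[\partial,\cdot\,]$. For $\sll_r$, the operator $D_E$ transforms as an $\SL_r$-oper under changes of coordinate.

These are identities with coefficients in $\ZZ$, or in $\ZZ[1/r]$ in the trace-free case. The level enters the actions of $L^+\GL_r$ and of coordinate changes only through the central terms in the commutation and conjugation formulas. So the identities hold over $\kk$ at every level congruent to the critical one. By (F1) our level is $k\tr(ab)$ on $\sll_r$ in case (a), and $k\tr(ab)+\tr a\tr b$ on $\gl_r$ in case (b). Both are critical modulo $p$. The same applies to $D_F$.

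By Lemma \ref{split}, $\frg_1((z))$ acts on $\ml$ over the space of framed bundles $E$. If $s\in V$, then $\phi_js$ is invariant under $L^+G_1$, so it lies in $V$. Now let $z$ be an \'etale coordinate, and use $z-z(x)$ as the formal coordinate at a variable point $x$. Then $\phi_j$ becomes a regular function of $x$ with values in $\End(V)$.

The Taylor expansion of this function is obtained by replacing $az^{-m}$ with $a(z-\epsilon)^{-m}$. In particular $[\partial,\cdot\,]$ is differentiation in $x$. All the Taylor coefficients are reductions of integral invariants, so they commute. Hence the $\phi_j(x)$ commute for all $j$ and $x$. This defines the operators of the introduction.

By \eqref{plucker}, $u\theta=[u\vac]$ for every $u$ in the enveloping algebra. Therefore Proposition \ref{two} implies Theorem \ref{critical}.

\begin{remark}\label{polar}
In case (a) with $p$ odd, $NH_\xi$ reduces modulo $p$ to $-NT(t)$. Since $1/r\equiv-1/k$, the tensor $NC$ reduces to the sum of the Casimir tensors of $\sll_r$ and $\sll_k$. Also $\phi_2=-\frac12\sum e_{ij}(-1)e_{ji}(-1)$. So the reduction of $NH_\xi$ is, up to sign, the residue pairing of $t$ with the coefficient of $\partial^{N-2}$ in $D_ED_F^\dagger$.
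\end{remark}

\subsection{Two lemmas on the Gaudin model}
Fix $M\geq2$ and let $L=rkM$. Let $B$ be the rank $L$ module of polynomials of degree less than $M$ with values in $\ZZ^r\tensor\ZZ^k$. View a generator of $\bigwedge^LB$ as an alternating tensor
$$\Omega\in(\ZZ^r\tensor\ZZ^k)^{\tensor L}[x_1,\dots,x_L].$$
Let $P^E_{ij}$ exchange the $i$-th and $j$-th copies of $\ZZ^r$, and let $P^F_{ij}$ do the same for $\ZZ^k$. The Gaudin Hamiltonians
$$\Gamma_i^E=\sum_{j\neq i}\frac{P^E_{ij}}{x_i-x_j},\qquad\Gamma_i^F=\sum_{j\neq i}\frac{P^F_{ij}}{x_i-x_j}$$
all commute with each other. The next lemma is the Knizhnik--Zamolodchikov equation for free fermions (compare \cite{nt}).

\begin{lemma}\label{kz}
$(\Gamma_i^E+\Gamma_i^F)\Omega=N\,\partial\Omega/\partial x_i$.
\end{lemma}
\begin{proof}
Work over $\QQ$. Along $x_i=x_j$ we have $P^E_{ij}P^F_{ij}\Omega=-\Omega$, so $(P^E_{ij}+P^F_{ij})\Omega$ vanishes there. Hence $(\Gamma_1^E+\Gamma_1^F)\Omega$ is a polynomial, and it lies in $B\tensor\bigwedge^{L-1}B$. It is therefore obtained by applying a unique $u\in\End(B)$ to the first factor of $\Omega$.

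By uniqueness $u$ commutes with $\GL_r\times\GL_k$ and with translations, and it lowers degrees by one. So $u=\gamma\,d/dx$ for a constant $\gamma$. By symmetry, $(\Gamma_i^E+\Gamma_i^F)\Omega=\gamma\,\partial\Omega/\partial x_i$ for all $i$. Multiplying by $x_i$ and summing gives
$$\sum_{i<j}(P^E_{ij}+P^F_{ij})\Omega=\gamma\,\tfrac12L(M-1)\,\Omega.$$
The group $\GL_r$ acts on $\Omega$ by $\det^{kM}$. By Schur--Weyl duality, $\sum_{i<j}P^E_{ij}$ acts on $\Omega$ by the sum of the contents of the $r\times kM$ rectangle, which is $\frac12L(kM-r)$. Similarly $\sum_{i<j}P^F_{ij}$ acts by $\frac12L(rM-k)$. Thus $\gamma=N$.
\end{proof}

For commuting variables $h_1,\dots,h_L$, let $Q(h)$ be the matrix with $Q_{ii}=h_i$ and $Q_{ij}=(x_j-x_i)^{-1}$. Let $Z=\operatorname{diag}(x_i)$, and let $\mathbf e$ be the column vector with all entries $1$. Then $1+[Q,Z]=\mathbf e\mathbf e^t$. Define a pseudodifferential operator in $z$ by
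$$\Psi(h)=1-\mathbf e^t(z-Z)^{-1}(\partial-Q(h))^{-1}\mathbf e.$$
For a scalar $w$ we have $(z-Z)(w-Q)-1=(w-Q)(z-Z)-\mathbf e\mathbf e^t$. So the total symbol of $\Psi(h)$ is $\det(1-(z-Z)^{-1}(w-Q)^{-1})$. In these terms \cite[Theorem 3.2]{mtv} states that on $(\CC^r)^{\tensor L}$
\begin{equation}\label{mtv}
\cdet\Bigl(\delta_{ij}\partial-\sum_{l}\frac{e_{ij}^{(l)}}{z-x_l}\Bigr)=\Psi(\Gamma^E)\,\partial^r.
\end{equation}
Here $e_{ij}^{(l)}$ is the ordinary matrix unit acting in the $l$-th factor. Both sides are defined over $\ZZ$ once the $x_i-x_j$ and $z-x_i$ are inverted, so \eqref{mtv} holds over $\kk$.

\begin{lemma}\label{inverse}
$\Psi(-h)^*=\Psi(h)^{-1}$.
\end{lemma}
\begin{proof}
Put $P=\partial-Q(h)$ and $R=z-Z$, so that $PR-RP=\mathbf e\mathbf e^t$. Since $Q(-h)=-Q(h)^t$, we have $\Psi(-h)^*=1+\mathbf e^tP^{-1}R^{-1}\mathbf e$. Hence
$$\Psi(-h)^*\Psi(h)=1+\mathbf e^t\bigl(P^{-1}R^{-1}-R^{-1}P^{-1}-P^{-1}R^{-1}(PR-RP)R^{-1}P^{-1}\bigr)\mathbf e=1.\qedhere$$
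\end{proof}

\subsection{Proof of Proposition \ref{two}}
Consider the monomials in $\Lambda_{rk}$ which omit some basis vector of $z$-degree at least $M$. Their span is stable under the $a(-m)$ with $m>0$. The quotient is $\bigwedge^L\bigl(z^{M-1}\ZZ[z^{-1}]^{rk}\bigr)$ with its natural action. Any nonzero vector of $\Lambda_{rk}\tensor\kk$ has nonzero image in this quotient for large $M$.

Embed the exterior power in the tensor power by alternation, which is injective over $\kk$. Then $\vac$ goes to $\pm\Omega$, and $a(-m)$ acts as $\sum_la^{(l)}x_l^{-m}$. This is the value at $z=0$ of the substitution
$$a(-m)\mapsto\sum_la^{(l)}(x_l-z)^{-m},\qquad\partial\mapsto d/dz,$$
which respects the commutation relations. It suffices to prove the identity on $\Omega$ after this substitution. In case (b), the vacuum lies in the submodule $\Lambda_{rk}\tensor\Lambda_1$ of $\Lambda_n$. We treat $\Lambda_1$ in the same way, with new variables $x'_l$.

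First ignore the scalar terms, that is, the subtracted traces in case (a) and the contribution of $\Lambda_1$ in case (b). By \eqref{mtv}, $D_ED_F^\dagger$ becomes
$$\Psi(\Gamma^E)\,\partial^N\,\Psi(\Gamma^F)^*.$$
Since $p\mid N$, the operator $\partial^N$ is central. By Lemma \ref{kz}, $\Gamma^F_i\Omega=-\Gamma^E_i\Omega$ over $\kk$. The Hamiltonians commute, so we may replace $\Gamma^F$ by $-\Gamma^E$ in any polynomial applied to $\Omega$. Lemma \ref{inverse} now shows that $D_ED_F^\dagger\,\Omega=\Omega\,\partial^N$.

Restoring the scalar terms replaces $\partial$ by $\partial+\alpha$ in $D_E$, and by $\partial-\alpha$ in $D_F$. Here $\alpha=\frac1r\sum(z-x_l)^{-1}$ in case (a), where we use $k\equiv-r$, and $\alpha=\sum(z-x_l')^{-1}$ in case (b). So $\partial$ is replaced by $\partial+\alpha$ in the product $D_ED_F^\dagger$. The residues of $\alpha$ lie in $\mathbb F_p$, so $\alpha=f'/f$ for a polynomial $f$. Therefore $(\partial+\alpha)^N=f^{-1}\partial^Nf=\partial^N$. \qed

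\section{Dormant opers}\label{dormant}
Assume the hypotheses of Theorem \ref{spectrum}. Let $\Bun$ be the stack of all $\SL_r$-bundles on $X$. Taking $F=J^{\oplus k}$ for a line bundle $J$ of degree $g-1$ identifies $\ml$, with its loop algebra action, with $\lambda(E\tensor J)^k$. This extends both to $\Bun$. For $\mathbf y=(y_1,\dots,y_d)\in X^d$ put
$$V(\mathbf y)=H^0(\Bun,\ml\tensor E_{y_1}\tensor\dots\tensor E_{y_d}).$$
This space is finite dimensional, since it injects into the sections over the semistable locus. The unstable locus has codimension at least two, so for $d=0$ we recover $V$.

Regluing at $x$ does not change $E$ elsewhere. So Section \ref{hamiltonians} gives commuting operators $\phi_j(x)$ on $V(\mathbf y)$ for $x\neq y_i$. A joint eigenvalue is an oper on $X-\{y_1,\dots,y_d\}$.

\subsection{Eigenvalues with marked points}
\begin{lemma}\label{isdormant}
Every joint eigenvalue on $V(\mathbf y)$ is dormant.
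\end{lemma}
\begin{proof}
The coefficients of $D_E$ and $D_F$ generate a commutative differential algebra. Its elements that kill $\vac$ form a differential ideal, because translation kills $\vac$. Write $\partial^p=D_EQ+R$, with $R$ of order less than $r$. By Proposition \ref{two} and uniqueness of division, every coefficient $u$ of $R$ lies in that ideal. Thus $u$, which belongs to the enveloping algebra of $z^{-1}\sll_r[z^{-1}]$, kills $\vac^{\tensor k}\in\Lambda_r^{\tensor k}\tensor\kk$.

We claim that $u$ kills every $s\in V(\mathbf y)$. We use three facts about the affine Grassmannian of $\SL_r$, all valid in any characteristic.
\begin{itemize}
\item It is the inductive limit of its Schubert varieties \cite{faltings}.
\item Each Schubert variety is projectively normal in the projective space of the basic Weyl module (\cite{mathieu,littelmann}).
\item The integral basic Weyl module is a direct summand of the abelian group $\Lambda_r$, since it has a basis which is unitriangular with respect to the monomials \cite{llt}.
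\end{itemize}
So on each Schubert variety, every section of $\mo(k)$ is a form of degree $k$ in the Pl\"ucker coordinates.

Fix a framed bundle $E$. Regluing it maps the affine Grassmannian to $\Bun$, and $s$ pulls back to a tuple of sections of $\mo(k)$. The value of $us$ at $E$ is obtained by applying to them a distribution supported at the base point. This distribution factors through a Schubert variety. On forms of degree $k$ it is evaluation at $u\vac^{\tensor k}=0$. The claim follows.

Hence an eigenvalue $D$ divides the central element $\partial^p$. The associated connection has zero $p$-curvature, so it has a full set of solutions by Cartier's theorem.
\end{proof}

Since $r<p$, the bundle $E_y^{\tensor r}$ is a direct sum of Schur functors $E_y^\mu$.

\begin{lemma}\label{exponents}
Let $D$ be the eigenvalue of a section which takes values in $E_y^\mu$ at the point $y$, where $|\mu|\leq r$. Then $D$ has a regular singularity at $y$, with exponents $\mu_i+r-i-|\mu|/r\in\mathbb F_p$, $1\leq i\leq r$.
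\end{lemma}
\begin{proof}
Choose $z$ with $z(y)=0$. Trivialize $E$ along the divisor $x+y$, allowing $x=y$. Regluing there by $a(z-z(x))^{-m}$ gives an operator $\tilde a(-m)$ on $\ml$ which is regular in $x$. For $x\neq y$ this regluing is the regluing at $x$, together with a change of trivialization at $y$. So on sections with values in $E_y^\mu$,
$$a(-m)=\tilde a(-m)+(-z(x))^{-m}a^\mu,$$
where $a^\mu$ is the matrix of $a$ in the representation $\mu$.

The element $\phi_j$ is homogeneous of weight $j$ if $a(-m)$ has weight $m$. Hence its pole has order at most $j$, and the term of order $j$ is the same as in $\cdet(\delta_{ij}\partial-e_{ij}^\mu/z)$. By Capelli's identity, this determinant for $\gl_r$ is $z^{-r}\prod_i(z\partial-\mu_i-r+i)$. Passing to trace-free parts lowers each exponent by $|\mu|/r$.
\end{proof}

\begin{lemma}\label{nonzero}
If $r\mid d$ and $\mathbf y$ is general, then $V(\mathbf y)\neq0$.
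\end{lemma}
\begin{proof}
Let $J'$ be a general line bundle of degree $g-1+d/r$, so that $\chi(E\tensor J')=d$. The maximal minors of the evaluation map $R\Gamma(E\tensor J')\to\bigoplus E_{y_i}$ give a section of $\lambda(E\tensor J')\tensor\bigwedge^d(\bigoplus E_{y_i})$. Take its component in $\bigotimes E_{y_i}$. At $E=\mo^r$, one coordinate of this component is a product of $r$ determinants, each evaluating $H^0(J')$ at $d/r$ of the points. It is nonzero for general $\mathbf y$. By \eqref{deligne}, $\lambda(E\tensor J')\cong\lambda(E\tensor J)$. Now multiply by $\theta(E\tensor J)^{k-1}$, with $J$ general.
\end{proof}

\subsection{Quot schemes}
We use a pointed form of the correspondence in \cite{jp}. Let $\Fr:X\to X'$ be the relative Frobenius. Choose integers $a,b$ with $2a\equiv1-r$ and $br\equiv1$ modulo $p$. Let $\ms$ be a rank $r$ subbundle of the rank $p$ bundle $\Fr_*K_X^a$. Its Wronskian is a nonzero map $\Fr^*\det\ms\to K_X^{ar+r(r-1)/2}$. The divisor $w(\ms)$ of this map has degree
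$$d=(2g-2)\bigl(ar+\tfrac12r(r-1)\bigr)-p\deg\ms=\chi\bigl(\ms^*\tensor(\Fr_*K_X^a/\ms)\bigr).$$
At any point, the local sections of $\ms$ have exactly $r$ orders of vanishing less than $p$, say $o_1<\dots<o_r$. Their Vandermonde determinant is nonzero modulo $p$. So $w(\ms)$ has multiplicity $\sum(o_i-i+1)$ at that point.

Let $\mq_d$ be the scheme of subbundles with $\deg w(\ms)=d$. Popa and Roth \cite{pr} proved, for any vector bundle on a curve in any characteristic, that the Quot scheme of quotients of given rank and sufficiently large degree is irreducible of the expected dimension. Thus, if $d$ is large and $\mq_d$ is nonempty, $\mq_d$ is irreducible of dimension $d$.

Fix a separating coordinate $z$. Take the monic operator of order $r$ whose rational solutions are the rational sections of $\ms$. Let $D_\ms$ be the result of the substitution $\partial\mapsto\partial+\alpha$ which removes its coefficient of $\partial^{r-1}$. Multiplying all solutions by one rational function does not change $D_\ms$.

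Conversely, let $D$ be a dormant oper, possibly with regular singularities. Let $\Delta$ be a divisor of degree divisible by $p$. The solutions of $D$ define a subbundle of $\Fr_*(K_X^a(\Delta))$. Its orders at a point are congruent to the exponents of $D$ plus the multiplicity of $\Delta$. Since $\Fr^*$ is an isogeny on Jacobians, $\mo(\Delta)$ is the pull-back of a line bundle on $X'$. Twisting by the inverse of that line bundle, we get a subbundle
$$\ms(D,\Delta)\subset\Fr_*K_X^a$$
with the same orders, whose operator $D_\ms$ is $D$.

\subsection{Proof of Theorem \ref{spectrum}}
By Lemma \ref{isdormant} every eigenvalue on $V$ is a dormant oper. Let $D_0$ be any dormant oper on $X$. Choose a reduced effective divisor $\Delta_0$ whose degree is large and divisible by $p$, and put $d=r\deg\Delta_0$. The subbundle $\ms_0=\ms(D_0,\Delta_0)$ has orders $1,\dots,r$ on $\Delta_0$, and $0,\dots,r-1$ elsewhere. Hence $w(\ms_0)=r\Delta_0$ and $\ms_0\in\mq_d$.

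Let $\mathbf y$ be a geometric generic point of $X^d$. By Lemma \ref{nonzero} there is a joint eigenvalue $D$ on $V(\mathbf y)$. It is dormant, and by Lemma \ref{exponents} its exponents at each $y_i$ are $0,\dots,r-2,r$, all shifted by $-b$. So $\ms=\ms(D,b\sum y_i)$ has $w(\ms)=\sum y_i$. This is the generic point of $\Sym^dX$. Since $\mq_d$ is irreducible of dimension $d$, $\ms$ is the generic point of $\mq_d$.

The closure of $(\ms,\mathbf y)$ in $\mq_d\times X^d$ therefore surjects onto $\mq_d$. It contains a closed point $(\ms_0,\mathbf y_0)$, and $\mathbf y_0$ lists each point of $\Delta_0$ exactly $r$ times. Choose a discrete valuation ring of the function field of this closure, centred at that point. The eigenvalue equations are linear, so $D_\ms$ has an eigenvector $s$ over the function field.

The stack $\Bun$ is smooth and geometrically irreducible. After multiplying by a power of a uniformizer, $s$ is therefore regular over the valuation ring and has nonzero reduction. At the generic point of $X$ the coefficients of $D_\ms$ specialize to those of $D_{\ms_0}=D_0$, because their denominators are powers of the Wronskian. So $D_0$ is an eigenvalue on $V(\mathbf y_0)$ over the residue field, and hence over $\kk$.

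Decompose $E_y^{\tensor r}$ into Schur functors at each $y\in\Delta_0$. The projections commute with $D_E$, so some component of the eigenvector is again an eigenvector. Let $\mu$ be its partition at $y$. The oper $D_0$ is regular at $y$. By Lemma \ref{exponents}, the nonnegative integers $\mu_i+r-i$ are congruent to $1,\dots,r$ in some order. Their sum is $1+\dots+r$ and $r<p$, so they are equal to $r,\dots,1$. Thus $\mu=(1^r)$, and $E_y^\mu=\det E_y$ is trivial. The component is an eigenvector in $V$ with eigenvalue $D_0$. \qed

The count in \cite{w1} suggests a scheme-theoretic refinement, which we have not proved.

\begin{question}\label{free}
Is $V$ a free module of rank $r^g$ over the ring of functions on the scheme of dormant opers?
\end{question}

\section{Conformal embeddings}\label{conformal}
In this section we work over $\CC$. Let $V_\frh$ be the integrable vacuum module of $\hat\frh$ at the given level, and $V_\frg\subseteq V_\frh$ the $\hat\frg$-submodule generated by the vacuum $\vac$. The differences $L'_m=L^\frh_m-L^\frg_m$ of the Sugawara operators form a unitary Virasoro representation which commutes with $\hat\frg$. The embedding is conformal exactly when all $L'_m$ vanish (see \cite{kw}).

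The pull-back of theta functions is dual to the map on coinvariants induced by $V_\frg\subseteq V_\frh$, and the two connections are given by the two Sugawara actions \cite[Section 5]{b2}. Write $\langle u\rangle$ for the class of $u$ in the coinvariants of $V_\frh$ under $\frh\tensor\mo(X-x)$. Flatness in the direction of $t=-\sum t_mz^{m+1}\frac d{dz}$ then means that, for some scalar $\gamma$,
\begin{equation}\label{coset}
\Bigl\langle\sum t_mL'_mu\Bigr\rangle=\gamma\langle u\rangle\qquad\text{for all }u\in V_\frg.
\end{equation}
This holds for conformal embeddings, as Belkale observed.

\subsection{Proof of Theorem \ref{converse}(1)}
Assume flatness. Apply \eqref{coset} with $t=-z^{-1}\frac d{dz}$, to $u=\vac$ and to $u=L^\frg_{-2}\vac$. Eliminating $\gamma$, we get
\begin{equation}\label{quadratic}
\langle\vac\rangle\tensor\langle L'_{-2}L^\frg_{-2}\vac\rangle=\langle L'_{-2}\vac\rangle\tensor\langle L^\frg_{-2}\vac\rangle
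\end{equation}
for every smooth $(X,x,z)$ of genus $g$. Coinvariants form a vector bundle over families of stable pointed curves \cite{tuy}. So \eqref{quadratic} holds for irreducible nodal curves as well.

Take the curve obtained from $Y=\CC^*/q^\ZZ$ by identifying $g-1$ pairs of points. Its ring of functions away from $x$ is contained in $\mo(Y-x)$. Hence its coinvariants surject onto those of $Y$, and \eqref{quadratic} holds on $Y$.

Let $w$ be the coordinate on $\CC^*$, and take $x=1$ and $z=w-1$. By Zhu's theorem \cite{zhu}, $u\mapsto\tr_{V_\frh}\bigl(o(u)q^{L_0^\frh}\bigr)$ converges and factors through the coinvariants on $Y$. Here $o(u)$ is the degree-preserving mode of the vertex operator of $u$. We have $o(L'_{-2}L^\frg_{-2}\vac)=\sum_mL'_{-m}L^\frg_m$. Only $m=0$ contributes to the trace, since the other terms shift the eigenvalue of $L'_0$. So for $0<|q|<1$,
$$\tr\bigl(q^{L_0^\frh}\bigr)\tr\bigl(L'_0L^\frg_0q^{L_0^\frh}\bigr)=\tr\bigl(L'_0q^{L_0^\frh}\bigr)\tr\bigl(L^\frg_0q^{L_0^\frh}\bigr).$$
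The right side is $O(q^2)$. The degree one part of $V_\frh$ is $\frh$, so the coefficient of $q$ gives $\tr_\frh(L'_0L^\frg_0)=0$. The two operators commute and are positive semidefinite. Hence $L'_0L^\frg_0=0$ on $\frh$.

Write $\frh=\mathfrak c\oplus\mathfrak m$, where $\mathfrak c$ is the centralizer of $\frg$ and $\mathfrak m=[\frg,\frh]$. By unitarity, a vector killed by $L_0^\frg$ is $\frg$-invariant. So $L_0^\frg$ is invertible on $\mathfrak m$, and $L'_0\mathfrak m=0$. For $u\in\mathfrak m$ we get $L'_1u=0$ by positivity of $L_0'$, and then $\|L'_{-1}u\|^2=2(L'_0u,u)=0$.

The operator $L'_{-1}$ is a derivation of the vertex algebra $V_\frh$. It therefore kills the Lie subalgebra generated by $\mathfrak m$. That subalgebra is normalized by $\mathfrak m$ and $\mathfrak c$, and contains $\frg$. By hypothesis it is all of $\frh$. Since $\frh$ generates $V_\frh$, we obtain $L'_{-1}=0$. The Virasoro relations now force all $L'_m$ to vanish. \qed

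\subsection{Proof of Theorem \ref{converse}(2)}
Suppose that one of the two maps is flat in the direction of $t$. We will show that $\res t\,\omega\omega'=0$ for all $\omega,\omega'\in H^0(X,K_X)$. Flatness over a family then makes its period map locally constant, so the family is isotrivial by Torelli's theorem.

Let $E=\bigoplus E_i$ and $F=\bigoplus F_j$ be general sums of degree zero line bundles, with trivial determinants. The bundles $E_i\tensor F_j$ are pairwise non-isomorphic. For $i=1,2$, choose $J_i$ so that $E_i\tensor F_i\tensor J_i$ is a general point of the theta divisor of $\operatorname{Jac}^{g-1}(X)$. This divisor is irreducible and has no translation symmetries. So $h^0(E\tensor F\tensor J_i)=1$.

Let $s_i=\theta(\,\cdot\tensor J_i)$, a level one theta function of rank $n=rk$. It vanishes at $E\tensor F$. Its differential there is $\mu_i\tensor\omega_i$, where $\mu_i$ is the weight of the summand $E_i\tensor F_i$ and $\omega_i$ is the value of the Gauss map. As $J_i$ varies, the $\omega_i$ span $H^0(X,K_X)$.

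Consider the tensor product map, for which $\frg=\sll_r\oplus\sll_k$ and $\frh=\sll_n$. Apply \eqref{coset} to the translates of $\vac$ under the loop group of $G$, which commutes with the $L'_j$. We obtain a second order operator which kills every level $m$ theta function at every point $E\tensor F$. Its symbol is \eqref{symbol}, with $C$ replaced by the difference $C'$ of the two Sugawara tensors.

Apply this operator to $s_1s_2s_3^{m-2}$, where $s_3$ has level one and is nonzero at $E\tensor F$. The result is $C'(\mu_1,\mu_2)\res t\,\omega_1\omega_2=0$. But
$$C'(\mu_1,\mu_2)=\frac1{mn+r^2}+\frac1{mn+k^2}-\frac1{mn+n^2}>0,$$
which gives the assertion.

For the second map, flatness says that $H\theta^m=\gamma\theta^m$, where $H$ is the heat operator at level $m$ on $SU_X(r)\times U^*_X(k)$. Its symbol is \eqref{symbol} for the Sugawara tensor $C_m$ of that level, which is positive definite on weights. At $(E,F\tensor J_1)$ the section $\theta$ vanishes to first order, with differential $\mu_1\tensor\omega_1$. The term of order $m-2$ in $H\theta^m$ must vanish there. Hence
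$$m(m-1)\,C_m(\mu_1,\mu_1)\res t\,\omega_1^2=0.$$
The Gauss map is dominant, so $\res t\,\omega^2=0$ for all $\omega$. Polarizing completes the proof. \qed

\appendix\section{Generalities on operators on a product}
Let $S$ be smooth over $\ZZ[1/\nu]$, or the spectrum of an algebraically closed field. Fix a framed family $(X,A)$ over $S$. Let $\hb_1$ and $\hb_2$ be the spaces of framed bundles $E$ and $F$, and let $P$ be a differential operator on $\ml\boxtimes\mm$ over $\hb_1\times_S\hb_2$.

\begin{lemma}\label{split}
\begin{enumerate}
\item If $P$ is linear over functions on $\hb_2$ and commutes with $L^+G_2$, then $P=P_1\boxtimes1$.
\item Let $P$ be a heat operator along $\tau$ which commutes with $L^+G_1\times L^+G_2$. Suppose that its second order symbol is a sum of symbols on the two factors. Then, \'etale locally on $S$, $P=P_1\boxtimes1+1\boxtimes P_2$ for invariant heat operators $P_i$ along $\tau$. They are unique up to adding opposite functions on $S$.
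\end{enumerate}
\end{lemma}
\begin{proof}
The fibres of $\mb_i\to S$ are smooth and connected, and have projective moduli spaces. So an $L^+G_i$-invariant function is constant along $\hb_i$. Let $s$ and $s'$ be local generators of $\ml$ and $\mm$.

In (1), the function $P(s\boxtimes s')/(s\boxtimes s')$ does not depend on $s'$. It is therefore defined along all of $\hb_2$ and invariant, hence constant along $\hb_2$.

In (2), choose a section $\sigma:S\to\hb_2$ and a generator $s'$ near it. Let $P_1s$ be the restriction of $P(s\boxtimes s')/s'$ to $\hb_1\times\sigma$, and define $P_2$ symmetrically. These are invariant heat operators along $\tau$. The difference $P'=P-P_1\boxtimes1-1\boxtimes P_2$ is invariant, linear over $\mo_S$, and of order at most one.

For a function $f$ on $\hb_1$, the function $[P',f]$ is constant along $\hb_2$. It vanishes on $\hb_1\times\sigma$ by the definition of $P_1$, so it is zero. The same holds with the factors exchanged. Thus $P'$ is an invariant function. It comes from $S$, and can be absorbed into $P_1$.

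Finally, if $P_1\boxtimes1+1\boxtimes P_2=0$, then $P_1s/s=-P_2s'/s'$ is a function on $S$ which does not depend on $s$ or $s'$. This gives uniqueness.
\end{proof}

\begin{thebibliography}{99}
\bibitem{adkp} E. Arbarello, C. De Concini, V. Kac and C. Procesi, \emph{Moduli spaces of curves and representation theory}, Comm. Math. Phys. 117 (1988).
\bibitem{bbmp} T. Baier, M. Bolognesi, J. Martens and C. Pauly, \emph{The Hitchin connection in arbitrary characteristic}, J. Inst. Math. Jussieu 22 (2023); arXiv:2002.12288.
\bibitem{prym} T. Baier, M. Bolognesi, J. Martens and C. Pauly, \emph{The Prym--Hitchin connection and anti-invariant level-rank duality}, arXiv:2412.02895.
\bibitem{bd} A. Beilinson and V. Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.
\bibitem{bs} A. Beilinson and V. Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. 118 (1988).
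\bibitem{b1} P. Belkale, \emph{The strange duality conjecture for generic curves}, J. Amer. Math. Soc. 21 (2008).
\bibitem{b2} P. Belkale, \emph{Strange duality and the Hitchin/WZW connection}, J. Differential Geom. 82 (2009); arXiv:0705.0717.
\bibitem{bf} D. Ben-Zvi and E. Frenkel, \emph{Geometric realization of the Segal--Sugawara construction}, in Topology, geometry and quantum field theory, Cambridge Univ. Press, 2004.
\bibitem{bt} R. Bezrukavnikov, R. Travkin, T.-H. Chen and X. Zhu, \emph{Quantization of Hitchin integrable system via positive characteristic}, arXiv:1603.01327.
\bibitem{cm} A. Chervov and A. Molev, \emph{On higher order Sugawara operators}, Int. Math. Res. Not. (2009); arXiv:0808.1947.
\bibitem{deligne} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987).
\bibitem{faltings} G. Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003).
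\bibitem{frenkel} E. Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge Univ. Press, 2007.
\bibitem{gj} B. van Geemen and A. J. de Jong, \emph{On Hitchin's connection}, J. Amer. Math. Soc. 11 (1998).
\bibitem{hitchin} N. Hitchin, \emph{Flat connections and geometric quantization}, Comm. Math. Phys. 131 (1990).
\bibitem{jp} K. Joshi and C. Pauly, \emph{Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. 274 (2015).
\bibitem{kw} V. Kac and M. Wakimoto, \emph{Modular and conformal invariance constraints in representation theory of affine algebras}, Adv. Math. 70 (1988).
\bibitem{llt} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. 181 (1996).
\bibitem{laszlo} Y. Laszlo, \emph{Hitchin's and WZW connections are the same}, J. Differential Geom. 49 (1998).
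\bibitem{littelmann} P. Littelmann, \emph{Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras}, J. Amer. Math. Soc. 11 (1998).
\bibitem{mo} A. Marian and D. Oprea, \emph{The level-rank duality for non-abelian theta functions}, Invent. Math. 168 (2007).
\bibitem{mathieu} O. Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).
\bibitem{mtv} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Gaudin Hamiltonians generate the Bethe algebra of a tensor power of vector representation of $\gl_N$}, St. Petersburg Math. J. 22 (2011); arXiv:0904.2131.
\bibitem{nt} T. Nakanishi and A. Tsuchiya, \emph{Level-rank duality of WZW models in conformal field theory}, Comm. Math. Phys. 144 (1992).
\bibitem{pauly} C. Pauly, \emph{Strange duality revisited}, arXiv:1204.1186.
\bibitem{pr} M. Popa and M. Roth, \emph{Stable maps and Quot schemes}, Invent. Math. 152 (2003); arXiv:math/0012221.
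\bibitem{purbhoo} K. Purbhoo, \emph{An identity in the Bethe subalgebra of $\CC[\mathfrak S_n]$}, Proc. London Math. Soc. 127 (2023).
\bibitem{tuy} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989).
\bibitem{w1} Y. Wakabayashi, \emph{A theory of dormant opers on pointed stable curves}, Ast\'erisque 432 (2022).
\bibitem{w2} Y. Wakabayashi, \emph{Duality for dormant opers}, arXiv:1507.00624.
\bibitem{welters} G. Welters, \emph{Polarized abelian varieties and the heat equations}, Compositio Math. 49 (1983).
\bibitem{wilson} G. Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. 133 (1998).
\bibitem{zhu} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}
\end{document}
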